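# A short proof that every bounded ordered set is an order of principal congruences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grätzer proved that every bounded ordered set is isomorphic to the order of principal congruences of a bounded lattice of length at most 5. We give a one-page proof using a smaller lattice, whose meet and join are each given by one formula. We also show that the bound 5 cannot be lowered, and that the theorem does not extend to all directed ordered sets with zero.

## 1. Introduction

For a lattice $L$, let $\operatorname{con}(x,y)$ be the least congruence identifying $x$ and $y$. Let $\operatorname{Princ}L$ be the set of these congruences, ordered by inclusion. If $L$ is bounded, then so is $\operatorname{Princ}L$. Grätzer proved the converse.

**Theorem** (Grätzer [1]). *For every ordered set $P$ with $0$ and $1$ there is a bounded lattice $K$ of length at most $5$ with $P\cong\operatorname{Princ}K$. If $P$ is finite, then $K$ can be chosen finite.*

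### Previous proofs

Grätzer starts with a frame containing an edge $a_p<b_p$ for each $p\in P\setminus\{0,1\}$. For each pair $p<q$ of such elements he adds five new elements, forming an eleven-element lattice $S(p,q)$. Nine rules define the operations, and three of them refer to diagrams of overlapping copies of $S(p,q)$. The congruences are found by checking the prime intervals of $S(p,q)$ and then checking the substitution property for each type of overlap. The lattice axioms and two of the three overlap cases are left to the reader.

Czédli [2] represented every ordered set with zero and a cofinal chain. His proof inserts the same eleven-element lattice step by step, and controls the process with quasi-colorings. In [3] he showed, as a corollary of a theorem on families of maps, that $K$ can be selfdual of length 5. Grätzer's later short account [4] sketches the original construction. The simplest proof of the Theorem known to me is the one in [1].

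### What is new

The lattice $K$ below and its verification are new. From [1] I keep the edges $a_p<b_p$ and the use of two extra elements to create copies of the diamond $M_3$. I do not keep the frame as a sublattice: for $p<q$, the join $a_p\vee a_q$ is no longer the top. This allows the elements to be pairs of sets ordered by inclusion, and the overlap cases disappear.

| | Proof in [1] | This proof |
|---|---|---|
| Elements added for each $p<q$ | 5 | 3 |
| Lattice operations | nine rules, using diagrams | formulas (1) and (2) |
| Finding the principal congruences | inspection of prime intervals, then a description of all congruences | the identities (3) |
| Substitution property | case analysis of overlaps | read off from (1) and (2) |

Section 2 is the entire proof. The only outside fact it uses is that $M_3$ is simple. Section 3 contains two independent observations on sharpness, which I have not seen in the literature.

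## 2. Proof of the Theorem

If $|P|\le2$, take $K=P$. So assume that $Q=P\setminus\{0,1\}$ is nonempty. For $S\subseteq P$, write ${\downarrow}S=\{p\in P: p\le s\text{ for some }s\in S\}$.

### Step 1. The lattice

A *marked chain* is a pair $(X,Y)$, where $X\subseteq Q$ is a chain with at most two elements and $Y$ is a down-set of $X$. Empty sets are allowed. Order the marked chains by componentwise inclusion. The least one is $o=(\varnothing,\varnothing)$.

Let $K$ consist of the marked chains, a new top $i$, and two further elements $u,v$, each comparable only with $o$, $i$ and itself.

Two marked chains have the meet

$$(X,Y)\wedge(Z,W)=(X\cap Z,\ Y\cap W).\tag{1}$$

If $X\cup Z$ is a chain with at most two elements, they have the join

$$(X,Y)\vee(Z,W)=\bigl(X\cup Z,\ (X\cup Z)\cap{\downarrow}(Y\cup W)\bigr).\tag{2}$$

Otherwise their only upper bound is $i$. Each of $u,v$ is a complement of every other element of $K\setminus\{o,i\}$. Hence $K$ is a bounded lattice, and it is finite if $P$ is. The number $|X|+|Y|\in\{0,\dots,4\}$ increases strictly with $(X,Y)$, so $K$ has length at most 5.

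For $p\in Q$ put

$$a_p=(\{p\},\varnothing),\qquad b_p=(\{p\},\{p\}),\qquad \gamma_p=\operatorname{con}(a_p,b_p).$$

Also put $\gamma_0=\operatorname{con}(o,o)$, the equality relation, and $\gamma_1=\operatorname{con}(o,i)=K^2$. We show that $p\mapsto\gamma_p$ is an isomorphism from $P$ to $\operatorname{Princ}K$.

### Step 2. The map is onto and preserves order

Since $\operatorname{con}(x,y)=\operatorname{con}(x\wedge y,x\vee y)$, every principal congruence other than $\gamma_0$ has the form $\operatorname{con}(x,y)$ with $x<y$.

**(a)** Suppose that $x=o$ or $y=i$. Then $x,y\in\{o,u,v,z,i\}$ for some marked chain $z\neq o$. This sublattice is isomorphic to the simple lattice $M_3$, so $\operatorname{con}(x,y)=\gamma_1$.

In the remaining cases $x=(X,Y)$ and $y=(X',Y')$ are marked chains.

**(b)** Suppose that there is some $p\in X'\setminus X$. Then $x\wedge a_p=o$ and $y\wedge a_p=a_p$, so $\operatorname{con}(x,y)=\gamma_1$ by (a).

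**(c)** Suppose that $X=X'$. Let $q$ be the largest element of the nonempty chain $Y'\setminus Y$. For every $p\in Y'\setminus Y$, formulas (1) and (2) give

$$(x\wedge b_p,\ y\wedge b_p)=(a_p,b_p),\qquad (a_q\vee x,\ b_q\vee x)=(x,y).\tag{3}$$

Therefore $\gamma_p\subseteq\operatorname{con}(x,y)\subseteq\gamma_q$. Taking $p=q$ gives $\operatorname{con}(x,y)=\gamma_q$.

So the map is onto. If $p<q$ in $Q$, then (c) with $X=X'=Y'=\{p,q\}$ and $Y=\varnothing$ gives $\gamma_p\subseteq\gamma_q$. Since $\gamma_0$ and $\gamma_1$ are the least and greatest congruences, the map preserves order.

### Step 3. The map reflects order

Suppose that $\gamma_q\subseteq\gamma_r$. We must show that $q\le r$, so we may assume $q\ne0$ and $r\neq1$. Let $\theta$ be the equivalence relation on $K$ in which $\{u\},\{v\},\{i\}$ are blocks and

$$(X,Y)\mathrel\theta(X',Y')\iff X=X'\ \text{ and }\ Y\setminus{\downarrow}\{r\}=Y'\setminus{\downarrow}\{r\}.$$

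We claim that $\theta$ is a congruence. Let $x=(X,Y)$ and $x'=(X,Y')$ be distinct and $\theta$-related; then neither is $o$. Let $z\in K$. If $z\in\{u,v,i\}$, then $x\wedge z=x'\wedge z$ and $x\vee z=x'\vee z$.

So let $z=(Z,W)$. If $p\not\le r$, then no element $\ge p$ lies in ${\downarrow}\{r\}$, so $Y$ and $Y'$ contain the same elements $\ge p$. Hence, for all $p\not\le r$,

$$p\in Y\cap W\iff p\in Y'\cap W,\qquad p\in{\downarrow}(Y\cup W)\iff p\in{\downarrow}(Y'\cup W).$$

By (1), the meets $x\wedge z$ and $x'\wedge z$ are $\theta$-related. The joins $x\vee z$ and $x'\vee z$ are either both $i$ or both given by (2), so they are $\theta$-related too. This proves the claim.

Either $r=0$ or $a_r\mathrel\theta b_r$, so $\gamma_q\subseteq\gamma_r\subseteq\theta$. Since $\theta\ne K^2$, we have $q\neq1$. Thus $q\in Q$ and $a_q\mathrel\theta b_q$, which says that $q\le r$.

The map $p\mapsto\gamma_p$ is therefore an order isomorphism. ∎

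### Remarks

1. The versions of the Theorem for complete lattices and complete congruences, noted in [1], follow as well. Since $K$ has finite length, it is complete, and the join or meet of any family equals that of a finite subfamily. So all its congruences are complete.

2. If $Q$ has $n\ge1$ elements and $m$ pairs $p<q$, then $|K|=2n+3m+4$. The lattice in [1] has $2n+5m+4$ elements.

3. The proof needs no picture, but here is the part of $K$ belonging to a pair $p<q$. The elements $c,d,e$ have $X=\{p,q\}$ and, respectively, $Y=\varnothing,\{p\},\{p,q\}$.

```
            i
            |
            e
           / \
          d   \
         / \   \
      b_p   c   b_q
         \ / \ /
         a_p a_q
           \ /
            o
```

## 3. Sharpness

Nothing in this section is needed for the Theorem.

**Proposition 1.** *The bound $5$ cannot be lowered: if $L$ has length at most $4$, then $\operatorname{Princ}L$ is not a $19$-element chain.*

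*Proof.* Suppose it is. Every congruence is a join of principal ones, so the congruences of $L$ form a chain $\alpha_0<\dots<\alpha_{18}$. The $\alpha_k$-blocks of $0$ and $1$ are intervals $[0,s_k]$ and $[t_k,1]$. As $k$ grows, each of $s_k$ and $t_k$ changes at most four times. So for some $k\in\{0,2,\dots,16\}$, neither changes between $k$ and $k+2$.

The lattice $M=L/\alpha_k$ has length at most 4, and its congruences form a chain. It has nonzero congruences $\alpha<\beta$ such that $\{0\}$ and $\{1\}$ are blocks of $\beta$.

Let $a\prec b$ be a covering pair in $\beta$, and let $z\in M$ satisfy $a\vee z\ne b\vee z$. We claim that $(a\vee z,b\vee z)$ is a covering pair generating the same congruence as $(a,b)$. This is trivial if $z\le a$. Otherwise, since $0$ and $1$ lie in singleton blocks,

$$0<a<a\vee z<b\vee z<1.$$

The bound on the length forces $a\vee z\prec b\vee z$, and meeting this pair with $b$ returns $(a,b)$. This proves the claim. Its dual holds for meets.

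Now choose covering pairs $(c,d)\in\alpha$ and $(a,b)\in\beta\setminus\alpha$. As the congruences form a chain, $(c,d)\in\operatorname{con}(a,b)$. This congruence is the equivalence relation generated by the pairs $(f(a),f(b))$, where $f$ ranges over composites of maps $x\mapsto x\vee z$ and $x\mapsto x\wedge z$.

Apply the map $x\mapsto(x\vee c)\wedge d$, whose range is $\{c,d\}$, to a sequence of such pairs linking $c$ to $d$. We obtain a composite $f$ with $f(a)=c$ and $f(b)=d$. Applying the claim or its dual at each stage of $f$ gives $\operatorname{con}(a,b)=\operatorname{con}(c,d)\subseteq\alpha$, a contradiction. ∎

For every lattice $L$, the ordered set $\operatorname{Princ}L$ is directed and has a zero. Problem 1 of [1] asks whether these properties characterize it. Czédli [2] proved that every countable directed ordered set with zero occurs. In general the answer is negative.

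**Proposition 2.** *There is a directed ordered set with zero, of cardinality $\aleph_1$, that is not isomorphic to $\operatorname{Princ}L$ for any lattice $L$.*

*Proof.* Let $P$ consist of a zero and all pairs $(A,j)$, where $A\subseteq\omega_1$ is finite and $j\in\{1,2\}$. Put $(A,j)<(B,k)$ if and only if $A\subsetneq B$. Then $P$ is directed and has cardinality $\aleph_1$.

Every chain in $P$ is countable, so it involves only countably many ordinals and is not cofinal. Moreover, two incomparable elements of $P$ never have a least upper bound: if $(B,k)$ is an upper bound of them, then so is $(B,3-k)$, which is incomparable with $(B,k)$.

Suppose that $P\cong\operatorname{Princ}L$. Fix $c\in L$ and let

$$S=\{\operatorname{con}(x,y):x\le c\le y\}.$$

The set $S$ is cofinal in $\operatorname{Princ}L$, because $\operatorname{con}(s,t)\subseteq\operatorname{con}(s\wedge t\wedge c,\ s\vee t\vee c)$. For $x\le c\le y$ and $x'\le c\le y'$ we have

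$$\operatorname{con}(x,y)\vee\operatorname{con}(x',y')=\operatorname{con}(x\wedge x',\ y\vee y'),$$

since each side is the least congruence that puts $x,y,x',y'$ in the block of $c$. Thus any two members of $S$ have a least upper bound in $\operatorname{Princ}L$, and so are comparable. Hence $S$ is a cofinal chain, a contradiction. ∎
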